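\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bpp}{B_P\rtimes_{\tau,X}P}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}

\begin{document}

\title[A short proof of Fowler's theorem]
{Faithful representations of product systems:\\ a short proof of Fowler's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product system of essential Hilbert bimodules over the positive
cone $P$ of a quasi-lattice ordered group. Assuming amenability and compact
alignment, Fowler determined which Nica-covariant representations of $X$
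integrate to faithful representations of the twisted crossed product $\bpp$.
We derive his theorem from one elementary identity: after multiplication by a
suitable projection, a polynomial in the generators acts in every covariant
representation as it does on the Fock module. Compact alignment plays no part
in the argument, and we remove it from the hypotheses.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose $(G,P)$ is a quasi-lattice ordered group and $X=\{X_s:s\in P\}$ is a
product system of essential Hilbert bimodules over a $C^*$-algebra $A$. In
\cite{fowler}, Fowler studied the Nica-covariant representations $\psi$ of $X$
by integrating them to representations $L^\psi\times\psi$ of a crossed product
$\bpp$. His main result \cite[Theorem~7.2]{fowler} concerns systems which are
compactly aligned and amenable. It says that $L^\psi\times\psi$ is faithful
exactly when $A$ acts faithfully on the orthogonal complement of every finite
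collection of the subspaces $\psi(X_s)\Hh$ with $s\ne e$. This continues a line
of uniqueness theorems due to Coburn \cite{coburn}, Cuntz \cite{cuntz}, Laca and
Raeburn \cite{lacarae}, and Fowler and Raeburn \cite{fowrae,fowrae2}.

Fowler's proof has three main stages. Compact alignment is used to bring
products of generators into a normal form. Norms in the fixed-point algebra are
then computed from representations of the algebras $\Ll(X_s)$. Finally, a
projection built from auxiliary elements $d_{s,t}\in P$ removes the off-diagonal
terms, by a calculation from \cite{lacarae,fowrae}. Fletcher \cite{fletcher}
carried out this plan directly for the Nica-Toeplitz algebra, allowing fibers
which are not essential. Kwa\'sniewski and Larsen \cite{kl1,kl2} obtained
versions for right LCM semigroups from a general theory of right tensor
$C^*$-precategories. We stay in Fowler's setting.

The aim of this paper is to replace the three stages by one observation
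(Lemma~\ref{lemma:local}). Let $b$ be a polynomial in the generators of $\bpp$,
and let $\Lambda(b)$ be the corresponding operator on the Fock module. Then for
$x\in X_t$ we have
\[
(L^\psi\times\psi)(b)\,\psi(x)\,Q=\psi(\Lambda(b)x)\,Q,
\]
where $Q$ is an explicit product of projections $1-L^\psi(1_s)$ with $s\ne e$.
This is checked on the generators, and it passes at once to sums and products,
so no normal form is needed. The diagonal blocks of $\Lambda(b)$ then bound the
expectation of $b$ from above and, under Fowler's condition, bound
$(L^\psi\times\psi)(b)$ from below. The theorem follows, and it follows without
compact alignment.

Several ingredients have been used before. Dominating a faithful expectation by
the given representation is the classical strategy of \cite{cuntz,lacarae}, and
the partition of $P$ in Proposition~\ref{prop:estimates}(1) is a form of the
decomposition by initial segments in \cite{lacarae,fowrae,fowler}. Recording the
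partial products of a word as a finite subset of $G$ is familiar from Li's
constructible ideals \cite{li} and the quotient sets of Laca and Sehnem
\cite{ls}. The closest relative of Lemma~\ref{lemma:local} known to us is in
Sehnem's work \cite[Section~3]{sehnem}. There words of degree $e$ in a strongly
covariant representation are compared with their action on submodules of the
Fock module, cut out by ideals of $A$ which depend on a finite subset of $G$.
For the relation between Nica covariance and the Fock representation, see also
\cite[Section~3]{kp}. Our contribution is to cut by projections of $B_P$, for
words of every degree, and to obtain both estimates from the resulting identity.

Section~\ref{section:prelims} fixes the definitions. In
Section~\ref{section:system} we recall the crossed product and its expectation,
and include the short constructions of $L^\psi$ and $\Lambda$. The theorem is
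stated and proved in Section~\ref{section:faithful}. From \cite{fowler} we take
only the objects which appear in its statement.

\section{Preliminaries}\label{section:prelims}

Square brackets denote closed linear span. Let $Y$ be a right Hilbert $A$-module,
and let $A$ act nondegenerately on a Hilbert space $\Kk$. We use the following
standard facts \cite[Section~2.4]{rw}. The map $T\mapsto T\otimes1$ is a
representation of $\Ll(Y)$ on $Y\otimes_A\Kk$, and it is faithful if $A$ acts
faithfully on $\Kk$. The map $S\mapsto1\otimes S$ is a representation of the
commutant of $A$ on the same space.

Let $P$ be a subsemigroup of a group $G$ with $P\cap P^{-1}=\{e\}$, and write
$g\le h$ when $g^{-1}h\in P$. This order on $G$ is invariant under left
multiplication. Throughout, $(G,P)$ is \emph{quasi-lattice ordered} \cite{nica}:
if a finite subset of $G$ has upper bounds in $P$, then one of these is smallest.
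For $s,t\in P$ this bound is written $s\vee t$, and $s\vee t=\infty$ means that
there is none.

Throughout, $X=\bigsqcup_{s\in P}X_s$ is a \emph{product system of essential
Hilbert $A$--$A$ bimodules}. Thus $X$ is a semigroup, $X_e=A$ multiplies each
$X_s$ by the module actions, and multiplication induces bimodule isomorphisms
$X_s\otimes_AX_t\cong X_{st}$ for all $s,t\in P$. (The case $s=e$ is what
``essential'' means.) In particular $X_{st}=[X_sX_t]$. We put $X_g:=\{0\}$ for
$g\in G\setminus P$.

A \emph{Toeplitz representation} is a multiplicative map $\psi:X\to B(\Hh)$ which
is linear on fibers and satisfies $\psi(x)^*\psi(y)=\psi(\langle x,y\rangle_A)$
for $x,y$ in the same fiber. It is contractive, and its restriction $\psi_e$ to
$A$ is a representation. We extend $\psi$ linearly to the algebraic direct sum of
the fibers. Since the fibers are essential, all the operators $\psi(x)$ and
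$\psi(x)^*$ vanish on $[\psi_e(A)\Hh]^\perp$. Discarding that subspace, we may
and do assume that $\psi_e$ is nondegenerate.

For $t\in P$ and a closed $\psi_e$-invariant subspace $\Kk\subseteq\Hh$, the
formula
\begin{equation}\label{eq:U}
U(x\otimes h):=\psi(x)h
\end{equation}
preserves inner products, and so defines an isometry of $X_t\otimes_A\Kk$ onto
$[\psi(X_t)\Kk]$. Taking $\Kk=\Hh$, put $\alpha_t^\psi(S):=U(1\otimes S)U^*$ for
$S\in\psi_e(A)'$. Then
\begin{equation}\label{eq:alpha}
\alpha^\psi_t(S)\psi(x)=\psi(x)S\qquad\text{for $x\in X_t$,}
\end{equation}
and for every projection $Q\in\psi_e(A)'$,
\begin{equation}\label{eq:range}
\text{$\alpha^\psi_t(Q)$ is the projection onto $[\psi(X_t)Q\Hh]$.}
\end{equation}
As in \cite[Definition~5.1]{fowler}, $\psi$ is \emph{Nica covariant} if
$\alpha^\psi_s(1)\alpha^\psi_t(1)$ equals $\alpha^\psi_{s\vee t}(1)$ when
$s\vee t<\infty$, and is zero otherwise.

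The \emph{Fock module} is $F(X):=\bigoplus_{t\in P}X_t$. Each $y\in X_s$ acts on
it by the adjointable operator $l(y):x\mapsto yx$. The adjoint $l(y)^*$ kills
$X_t$ unless $s\le t$, and in that case $l(y)^*(uv)=\langle y,u\rangle_Av$ for
$u\in X_s$ and $v\in X_{s^{-1}t}$. Such products span a dense subspace of $X_t$,
and $\psi(y)^*\psi(uv)=\psi(\langle y,u\rangle_Av)$. Hence every Toeplitz
representation satisfies
\begin{equation}\label{eq:annihilate}
\psi(y)^*\psi(x)=\psi(l(y)^*x)\qquad\text{for $y\in X_s$, $x\in X_t$ and $s\le t$.}
\end{equation}

\section{The crossed product $\bpp$}\label{section:system}

For $g\in G$, let $1_g\in\ell^\infty(P)$ be the characteristic function of
$\{r\in P:g\le r\}$. It is important that $g$ need not lie in $P$. Applying the
quasi-lattice property to $\{g\}$ shows that $1_g$ is either $0$ or $1_s$ for
some $s\in P$. So every $1_g$ belongs to the unital $C^*$-algebra
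$B_P:=[1_s:s\in P]$. The semigroup acts on $B_P$ by $\tau_t(1_s)=1_{ts}$; thus
$\tau_t(f)$ vanishes off $tP$ and takes the value $f(r)$ at $tr$.

A \emph{covariant representation} of $(B_P,P,\tau,X)$ is a pair $(L,\psi)$, where
$\psi$ is a Toeplitz representation, $L:B_P\to\psi_e(A)'$ is a unital
homomorphism, and $L\circ\tau_t=\alpha^\psi_t\circ L$ for all $t\in P$. For such
a pair and $x\in X_t$, \eqref{eq:alpha} gives
$\psi(x)L(f)=L(\tau_t(f))\psi(x)$. Taking first $f=1$, and then $f=1_{t^{-1}g}$,
for which $\tau_t(f)=1_g1_t$, we obtain
\begin{equation}\label{eq:commute}
L(1_t)\psi(x)=\psi(x)\quad\text{and}\quad
L(1_g)\psi(x)=\psi(x)L(1_{t^{-1}g})
\end{equation}
for all $x\in X_t$ and $g\in G$.

The crossed product $\Bb:=\bpp$ comes with a unital homomorphism
$i_{B_P}:B_P\to M(\Bb)$ and a Toeplitz representation $i_X:X\to\Bb$, and is
generated by the products $i_{B_P}(f)i_X(x)$. By its definition
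\cite[Definition~4.3]{fowler}, every covariant pair integrates to a nondegenerate
representation $L\times\psi$ of $\Bb$, which carries $i_{B_P}$ to $L$ and $i_X$
to $\psi$, and for at least one pair $L\times\psi$ is faithful. We do not
distinguish between a nondegenerate representation and its extension to $M(\Bb)$.

The next lemma is \cite[Proposition~6.1(2)]{fowler}. We prove it to keep the
paper self-contained.

\begin{lemma}\label{lemma:Lpsi}
If $\psi$ is Nica covariant, there is a covariant representation $(L^\psi,\psi)$
such that $L^\psi(1_s)=\alpha^\psi_s(1)$ for $s\in P$.
\end{lemma}

\begin{proof}
The functions $1_s$ are linearly independent: evaluate a nontrivial combination
at a minimal index with nonzero coefficient. So $1_s\mapsto\alpha^\psi_s(1)$
extends linearly to their span, and is a unital $*$-homomorphism by Nica
covariance. The span is a union of finite-dimensional $C^*$-algebras, so this map
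is contractive and extends to $B_P$. Its range commutes with $\psi_e(A)$ because
each $[\psi(X_s)\Hh]$ is $\psi_e$-invariant. By \eqref{eq:range},
$\alpha^\psi_t(L^\psi(1_s))$ projects onto
$[\psi(X_t)\psi(X_s)\Hh]=[\psi(X_{ts})\Hh]$, and so equals $L^\psi(\tau_t(1_s))$.
\end{proof}

\subsection*{Words}
For $s\in P$ and $y\in X_s$, we call
\[
i_X(y),\qquad i_X(y)^*,\qquad i_{B_P}(1_s)
\]
\emph{letters}, of \emph{degrees} $s$, $s^{-1}$ and $e$ respectively. Degrees are
multiplied when letters are. A \emph{word} is a finite product of letters, not
all of the third kind. The words span a dense $*$-subalgebra $\Bb_0$ of $\Bb$.

The expectation $E=E_\delta$ associated with the dual coaction in
\cite[Section~7]{fowler} is the contractive linear map on $\Bb$ which fixes the
words of degree $e$ and annihilates all other words. The system $(B_P,P,\tau,X)$
is \emph{amenable} if $E(b^*b)=0$ implies $b=0$.

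\subsection*{The Fock representation}
Let $A$ act faithfully and nondegenerately on $\Hh_0$, and put
$\Psi(x):=l(x)\otimes1$ on $F(X)\otimes_A\Hh_0$. The range of $\alpha^\Psi_s(1)$
is $\bigoplus_{r\ge s}X_r\otimes_A\Hh_0$. Hence $\Psi$ is Nica covariant, and
$L^\Psi(f)=m(f)\otimes1$, where $m(f)$ multiplies $X_r$ by $f(r)$. Since
$T\mapsto T\otimes1$ is faithful, $L^\Psi\times\Psi$ determines a homomorphism
$\Lambda$, from the $C^*$-subalgebra of $M(\Bb)$ generated by the letters into
$\Ll(F(X))$, such that
\[
\Lambda(i_X(y))=l(y)\quad\text{and}\quad\Lambda(i_{B_P}(f))=m(f).
\]
If $w$ is a product of letters of degree $g$, then
$\Lambda(w)X_t\subseteq X_{gt}$. Write $\Lambda_t(b)\in\Ll(X_t)$ for the
compression of $\Lambda(b)$ to $X_t$. By linearity and continuity,
\begin{equation}\label{eq:diagonal}
\Lambda_t(b)=\Lambda(E(b))|_{X_t}\qquad\text{for all $b\in\Bb$.}
\end{equation}

\section{Faithful representations}\label{section:faithful}

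\begin{theorem}\label{theorem:main}
Let $X$ be a product system of essential Hilbert $A$--$A$ bimodules over the
positive cone of a quasi-lattice ordered group $(G,P)$, and assume that
$(B_P,P,\tau,X)$ is amenable. For a Nica-covariant Toeplitz representation $\psi$
of $X$, the representation $L^\psi\times\psi$ of $\bpp$ is faithful if and only if
\begin{equation}\label{eq:C}
\begin{gathered}
a\mapsto\psi_e(a)\prod_{s\in S}\bigl(1-L^\psi(1_s)\bigr)
\text{ is faithful on $A$}\\
\text{for every finite $S\subseteq P\setminus\{e\}$.}
\end{gathered}
\end{equation}
\end{theorem}

For compactly aligned $X$ this is \cite[Theorem~7.2]{fowler}. There $S$ is taken
to be nonempty, which makes no difference unless $P=\{e\}$. In that case the
empty set must be allowed, as Fletcher observed \cite{fletcher}.

\begin{proof}[Proof of necessity]
Let $q:=\prod_{s\in S}(1-1_s)$ and $0\ne a\in A$. Since $q(e)=1$, the operator
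$\Lambda(i_X(a)i_{B_P}(q))$ sends $a^*\in X_e$ to $aa^*\ne0$. So
$i_X(a)i_{B_P}(q)\ne0$. If $L^\psi\times\psi$ is faithful, the image
$\psi_e(a)L^\psi(q)$ of this element is nonzero too.
\end{proof}

For sufficiency we shall show that \eqref{eq:C} implies
\begin{equation}\label{eq:sandwich}
\norm{E(b)}\le\sup_{t\in P}\norm{\Lambda_t(b)}\le\norm{(L^\psi\times\psi)(b)}
\qquad\text{for $b\in\Bb_0$.}
\end{equation}
Both inequalities come from the next lemma. For a finite subset $D$ of $G$, put
\[
q_D:=\prod_{g\in D,\ g\not\le e}(1-1_g)\in B_P.
\]
These projections decrease as $D$ increases. If $g\not\le e$ then $1_g(e)=0$, so
$1_g$ is either $0$ or $1_s$ with $s\in P\setminus\{e\}$. Hence \eqref{eq:C} says
precisely that $a\mapsto\psi_e(a)L^\psi(q_D)$ is faithful for every finite
$D\subseteq G$.

\begin{lemma}\label{lemma:local}
Let $(L,\psi)$ be a covariant representation, and put $\pi:=L\times\psi$. For
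each $b\in\Bb_0$ there is a finite subset $D$ of $G$ such that
\begin{equation}\label{eq:local}
\pi(b)\psi(x)L(q_{t^{-1}D})=\psi(\Lambda(b)x)L(q_{t^{-1}D})
\qquad\text{for all $t\in P$ and $x\in X_t$.}
\end{equation}
\end{lemma}

\begin{proof}
Say that $D$ \emph{works} for $b$ if \eqref{eq:local} holds. Any larger finite
set then works as well, so the conclusion passes to linear combinations. It
therefore suffices to treat letters and their products.

The empty set works for $i_X(y)$, because $\psi$ is multiplicative. We claim that
$\{s\}$ works for $i_{B_P}(1_s)$, and for $i_X(y)^*$ when $y\in X_s$. If $s\le t$,
then $1_{t^{-1}s}=1$, and the two identities follow from \eqref{eq:commute} and
\eqref{eq:annihilate}. If $s\not\le t$, both letters annihilate $x$ in the Fock
module. In this case $Q:=L(q_{\{t^{-1}s\}})$ equals $1-L(1_{t^{-1}s})$, so
\eqref{eq:commute} gives
\[
L(1_s)\psi(x)Q=0\quad\text{and}\quad
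\psi(y)^*\psi(x)Q=\psi(y)^*L(1_s)\psi(x)Q=0.
\]

Now let $w$ and $w'$ be products of letters, with $w$ of degree $g$. Suppose $D$
works for $w$ and $D'$ works for $w'$. We claim that $D\cup g^{-1}D'$ works for
$w'w$. Its translate by $t^{-1}$ is $t^{-1}D\cup(gt)^{-1}D'$; let $Q$ be the image
under $L$ of the corresponding projection. Since $\Lambda(w)x\in X_{gt}$, we have
\[
\pi(w')\pi(w)\psi(x)Q=\pi(w')\psi(\Lambda(w)x)Q=\psi(\Lambda(w')\Lambda(w)x)Q.
\]
The first equality is \eqref{eq:local} for $w$ at $t$. The second is
\eqref{eq:local} for $w'$ at $gt$ when $gt\in P$, and is trivial otherwise, since
then $\Lambda(w)x=0$.
\end{proof}

\begin{prop}\label{prop:estimates}
Let $b\in\Bb_0$.

\textup{(1)} We have $\norm{E(b)}\le\sup_{t\in P}\norm{\Lambda_t(b)}$.

\textup{(2)} If $\psi$ is Nica covariant and satisfies \eqref{eq:C}, then
$\norm{\Lambda_t(b)}\le\norm{(L^\psi\times\psi)(b)}$ for every $t\in P$.
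\end{prop}

\begin{proof}
(1) Choose a covariant pair $(L,\psi)$ on $\Hh$ for which $\pi:=L\times\psi$ is
faithful, and a set $D$ which works for $E(b)\in\Bb_0$. Partition $P$ into
finitely many classes, putting two elements in the same class when they lie above
the same members of $D$.

Fix a class $C$, and let $t$ be the smallest upper bound in $P$ of those members
of $D$ which lie below the elements of $C$. Then $t\le r$ for all $r\in C$, so $t$
lies above no other member of $D$. Thus $t\in C\subseteq tP$. For $u\in P$, we
have $tu\in C$ exactly when no $g\in D$ with $g\not\le t$ satisfies $g\le tu$,
that is, when $q_{t^{-1}D}(u)=1$. So the characteristic function of $C$ is
$\chi_C=\tau_t(q_{t^{-1}D})$.

Put $\Kk:=L(q_{t^{-1}D})\Hh$. By covariance and \eqref{eq:range}, $L(\chi_C)\Hh$
is the range of the isometry $U:X_t\otimes_A\Kk\to\Hh$ of \eqref{eq:U}. By
\eqref{eq:local} and \eqref{eq:diagonal},
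\[
\pi(E(b))\,U=U\,(\Lambda_t(b)\otimes1).
\]
Hence $\pi(E(b))$ leaves $L(\chi_C)\Hh$ invariant, and has norm at most
$\norm{\Lambda_t(b)}$ there. Since $\Hh$ is the orthogonal direct sum of the
spaces $L(\chi_C)\Hh$ and $\pi$ is isometric, (1) follows.

(2) Write $L:=L^\psi$ and $\pi:=L\times\psi$. Fix $x,y\in X_t$, and choose a set
$D$ which works for $i_X(y)^*b$. The vector $z:=l(y)^*\Lambda(b)x$ is a finite sum
$\sum_{s\in S}z_s$ with $z_s\in X_s$, and its component in $X_e$ is
$z_e=\langle y,\Lambda_t(b)x\rangle_A$. Let $Q:=L(q_{S\cup t^{-1}D})$. For
$s\in S\setminus\{e\}$ we have $Q\psi(z_s)=QL(1_s)\psi(z_s)=0$. So
\eqref{eq:local} gives
\[
Q\,\psi(y)^*\pi(b)\psi(x)\,Q=Q\,\psi(z)\,Q=\psi_e(z_e)\,Q.
\]
By \eqref{eq:C} the representation $a\mapsto\psi_e(a)Q$ is faithful, hence
isometric. Therefore
$\norm{\langle y,\Lambda_t(b)x\rangle_A}\le\norm y\,\norm{\pi(b)}\,\norm x$, and
(2) follows on taking the supremum over the unit ball of $X_t$.
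\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{theorem:main}]
Suppose $\psi$ satisfies \eqref{eq:C}. Proposition~\ref{prop:estimates} gives
\eqref{eq:sandwich}, and so by continuity
\begin{equation}\label{eq:dominate}
\norm{E(b)}\le\norm{(L^\psi\times\psi)(b)}\qquad\text{for all $b\in\Bb$.}
\end{equation}
If $(L^\psi\times\psi)(b)=0$, then \eqref{eq:dominate} applied to $b^*b$ gives
$E(b^*b)=0$, and $b=0$ by amenability.
\end{proof}

\begin{remark}
The dual coaction is not needed even to construct $E$. Write $b\in\Bb_0$ in any
way as a linear combination of words, and let $b_e$ be the part of degree $e$.
The proof of Proposition~\ref{prop:estimates}(1) shows that
$\norm{b_e}\le\norm{\Lambda(b)}\le\norm b$, so $b\mapsto b_e$ is well defined and
contractive.
\end{remark}

Amenability was used only in the last line of the proof. Without it we obtain the
following; compare \cite[Corollary~7.7]{fowler} and \cite{kl2} for the compactly
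aligned case. All kernels are taken in $\Bb$.

\begin{cor}
We have $\ker\Lambda=\{b\in\Bb:E(b^*b)=0\}$, so $(B_P,P,\tau,X)$ is amenable if
and only if $\Lambda$ is faithful on $\Bb$. For a Nica-covariant Toeplitz
representation $\psi$, the following are equivalent:

\textup{(a)} $\psi$ satisfies \eqref{eq:C};

\textup{(b)} $\ker(L^\psi\times\psi)\subseteq\ker\Lambda$;

\textup{(c)} $L^\psi\times\psi$ is faithful on the fixed-point algebra $E(\Bb)$.
\end{cor}

\begin{proof}
The proof of necessity shows that $\Psi$ satisfies \eqref{eq:C}, so
$\Lambda(b)=0$ implies $E(b^*b)=0$ by \eqref{eq:dominate}. Conversely, if
$E(b^*b)=0$, then \eqref{eq:diagonal} gives
$\langle\Lambda(b)x,\Lambda(b)x\rangle_A=\langle x,\Lambda_t(b^*b)x\rangle_A=0$
for all $t\in P$ and $x\in X_t$, so $\Lambda(b)=0$. Now (a) implies (b) by
\eqref{eq:dominate}, and (b) implies (c) because $E(b^*b)=b^*b$ for
$b\in E(\Bb)$. Finally, (c) implies (a) because the elements $i_X(a)i_{B_P}(q)$
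in the proof of necessity belong to $E(\Bb)$.
\end{proof}

\end{document}
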